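\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\bs}{\boldsymbol}
\newcommand{\cl}{\mathcal}
\newcommand{\scp}[2]{\langle #1,#2\rangle}
\newcommand{\row}[1]{\langle \bs\varphi_i,#1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\gw}{gw}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator*{\argmin}{argmin}
\DeclareMathOperator*{\Argmin}{Argmin}

\title{Optimal Error Decay of Convex Decoders in\\
Nonuniformly Quantized Compressed Sensing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines how accurately a $K$-sparse signal of $\Rbb^N$ can be
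recovered from $M$ Gaussian measurements passed through a $B$-bit companded
quantizer, without dithering. Jacques, Hammond and Fadili obtained an error
$O(2^{-B}/\sqrt{p+1})$, asymptotically in $B$ and $M$, by $\ell_1$-minimization
under a weighted $\ell_p$ constraint (GBPDN) with
$M=\Omega((K\log N/K)^{p/2})$. We prove that the consistent version of this
decoder, a linear program with no parameter, has error
$O\big(2^{-B}\frac KM\log\frac{e2^BNM}{K^2}\big)$ uniformly over sparse signals
of norm in $[1/2,2]$, and $O\big(2^{-B}\frac KM\log\frac{eN}{K}\big)$ for a
fixed signal. This holds for every $B\geq2$ as soon as $M=\Omega(K\log eN/K)$,
and compressible signals add only the usual $\ell_2$--$\ell_1$ approximation
term. We also prove that, with Gaussian matrices, no decoder improves either
rate by more than a constant factor, so that the logarithms are sharp. For
finite $p$, the factor $1/\sqrt{p+1}$ of GBPDN improves to $1/p$, with a number
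of measurements linear in $p$ and in $K\log eN/K$. For $B=1$, the linear
program of Plan and Vershynin attains the same sharp rates. To our knowledge, a
decay in $1/M$ had been established only for non-convex sparse decoders, and
its optimality only up to logarithmic factors.
\end{abstract}

\section{Introduction}

\subsection{Problem statement}

In Quantized Compressed Sensing (QCS), a signal $\bs x\in\Rbb^N$ must be
estimated from $\bs y=\cl Q[\bs\Phi\bs x]$, where $\bs\Phi$ is an $M\times N$
matrix and $\cl Q$ is a $B$-bit scalar quantizer. Once the quantizer is given,
accuracy can only be gained by taking more measurements. It has long been known
for frame expansions that this gain is largest when the estimate is
\emph{consistent}, that is, when it reproduces $\bs y$ \cite{GVT,PW}.

Extending their study of uniform quantization \cite{JHF11}, Jacques, Hammond
and Fadili \cite{JHF} considered the companded quantizer adapted to Gaussian
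measurements. Their decoder, Generalized Basis Pursuit DeNoise (GBPDN),
minimizes the $\ell_1$-norm under a weighted $\ell_p$ constraint that
approaches consistency as $p$ grows. Their main result
\cite[Theorem~1, Propositions~1 and~3]{JHF} reads, asymptotically in $B$ and $M$,
\begin{equation}\label{eq:old}
\|\bs x^*-\bs x\|\ \leq\ 4\,e_0(K)+C\,\frac{2^{-B}}{\sqrt{p+1}}
\qquad\text{if}\quad M=\Omega\big((K\log N/K)^{p/2}\big),
\end{equation}
where $e_0(K)=K^{-1/2}\|\bs x-\bs x_K\|_1$. The admissible $p$ grows like
$\log M$, so this bound decays like $1/\sqrt{\log M}$. The known lower bound is
of order $2^{-B}K/M$ \cite[Theorem~1]{CY}. We ask what the true decay of these
convex decoders is, and whether any other decoder does better.

\subsection{Contributions}

The answers are expressed through
\begin{equation}\label{eq:eta}
\alpha=2^{-B},\qquad s=K\log\frac{eN}{K},\qquad
\eta=\min\Big\{1,\ \frac KM\log\frac{eNM}{\alpha K^2}\Big\}.
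\end{equation}
We always have $M\geq s$, and hence $s/M\leq\eta$.

Our main result (Theorem~\ref{thm:main}) is that, for $B\geq2$ and
$M\geq C_0s$, consistent $\ell_1$-minimization satisfies with high probability
\begin{equation}\label{eq:new}
\|\bs x^*-\bs x\|\ \leq\ C\,\big(e_0(K)+2^{-B}\eta\big)
\end{equation}
for all signals with $1/2\leq\|\bs x\|\leq2$ and $e_0(K)\leq 1$. For a signal
fixed in advance, $\eta$ can be replaced by $s/M$. There is no high resolution
assumption and no dithering, and the decoder knows neither $K$ nor $\|\bs x\|$.

The same argument covers GBPDN at finite $p$, with the weights and levels of
\cite{JHF}, at the cost of an additional term $2^{-B}/p$
(Theorem~\ref{thm:p}). It also gives \eqref{eq:new} for the one-bit linear
program of \cite{PVlp} (Theorem~\ref{thm:onebit}).

Finally, Theorem~\ref{thm:lower} shows that, for Gaussian matrices and
$K\geq4$, both $2^{-B}\eta$ and $2^{-B}s/M$ are optimal among all decoders up
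to absolute constants. In particular, uniform recovery is strictly harder than
the recovery of a fixed signal.

\subsection{Relation to prior work}

For uniform quantizers, Dirksen, Lecu\'e and Rauhut \cite{DLR} showed that
$M=\Omega(s)$ suffices for consistent $\ell_1$-minimization, with an error of
the order of the bin width. With dithering, Moshtaghpour \emph{et al.}
\cite{CoBP} proved a decay in $M^{-1/4}$ for Consistent Basis Pursuit and
observed a faster one numerically. Other convex programs reach $M^{-1/3}$
\cite{JMPS} and $M^{-1/2}$ \cite{TR}. The guarantee of \cite{PVlp} for the
one-bit linear program is $M^{-1/5}$. We know of no earlier rate better than
$M^{-1/2}$ for a convex sparse decoder under memoryless scalar quantization;
see also \cite[Table~1]{CY}.

A decay in $K/M$, up to logarithms, was first proved for decoders that search
over sparse vectors \cite{JLBB,J16}. Matsumoto and Mazumdar \cite{MM} attained
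it for $B=1$ by iterative hard thresholding. Chen and Yuan \cite{CY} obtained
$2^{-B}K/M$, again up to logarithms, by projected gradient descent for dithered
uniform quantizers and sub-Gaussian matrices. These methods are non-convex and
take $K$ as an input. Recently, Chen and Maleki \cite{CM} gave the first
instance optimal one-bit guarantee, whose uniform approximation term is
$e_0(K)\log(1/e_0(K))$. The bound \eqref{eq:new} has no such logarithm. The
lower bounds of \cite{JLBB,CY} hold for every matrix, but contain none of the
logarithms in $\eta$.

Our upper bounds use only the measurements that fall close to a threshold.
Nearly tight constraints also drive the analysis of regression with uniform
noise in \cite{PW} and by Yi and Neykov \cite{YN}, who call them critical
inequalities and treat an $\ell_1$-penalized estimator too. In those works the
noise is independent of the matrix. Here it is a function of the matrix, and
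all compressible signals must be handled at once. We also use Mendelson's
small-ball method \cite{Men}, as \cite{DLR} does. The uniform lower bound is a
second moment computation of the kind used for symmetric perceptrons
\cite{APZ}, with weights in the spirit of Achlioptas and Peres \cite{AP}.

\subsection{Paper organization}

Section~\ref{sec:model} describes the quantizer and the decoders.
Section~\ref{sec:general} shows that any distant competitor of $\bs x$ with
smaller $\ell_1$-norm violates many consistency constraints.
Section~\ref{sec:dequant} deduces the reconstruction guarantees, and
Section~\ref{sec:lower} states the matching lower bounds. The longer proofs are
in the appendices.

\subsection{Notation}

We write $\|\cdot\|$ for the $\ell_2$-norm, $\bs x_K$ for a best $K$-term
approximation of $\bs x$, and $\log$ for the natural logarithm. Throughout,
$1\leq K\leq N$, and $\bs\Phi$ has independent $\cl N(0,1)$ entries and rows
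$\bs\varphi_i$. The variable $g$ is standard normal, with density $\gamma$. The
letters $c,C$ denote positive absolute constants that may change from line to
line; numbered constants are absolute and fixed.

The Gaussian width of $U\subset\Rbb^N$ is
$\gw(U)=\E\sup_{\bs v\in U}\scp{\bs\xi}{\bs v}$, with $\bs\xi$ standard
Gaussian. We will often use the symmetric convex set
\[
V=\{\bs v\in\Rbb^N:\ \|\bs v\|\leq1,\ \|\bs v\|_1\leq4\sqrt K\}.
\]
It satisfies $\gw(V)\leq C\sqrt s$ by \cite[Lemma~3.1]{PVlp} and
\cite[Lemma~2.3]{PVrobust}.

\section{Companded Quantization and Convex Decoders}
\label{sec:model}

\subsection{The Quantizer}

We take the quantizer of \cite{JHF}, scaled for a source of unit variance. Its
compressor is $\cl G(t)=\Pbb(\sqrt3\,g\leq t)$. Its thresholds are
$t_k=\cl G^{-1}((k-1)\alpha)$ for $1\leq k\leq2^B+1$, and its bins are
$\cl R_k=[t_k,t_{k+1})$, of width $\tau_k$. There are fewer than $1/\alpha$
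finite thresholds, and they are symmetric about $0$. We denote by $\cl R(z)$
the closure of the bin that contains $z$. Observing $\bs y=\cl Q[\bs\Phi\bs x]$
amounts to observing the intervals $\cl R(\row{\bs x})$.

Let $T=\cl G^{-1}(3/4)\in(1.16,1.17)$, which is a threshold when $B\geq2$. A
bin is called \emph{central} if it lies in $[-T,T]$. From
$\cl G'(t)=(6\pi)^{-1/2}e^{-t^2/6}$ one checks that $\cl G^{-1}(5/8)>1/2$, that
$\cl G'(t)$ and $|t|\cl G'(t)$ are smaller than $1/4$ on $\Rbb$, and that
$\cl G'$ is concave and larger than $1/6$ on $[-T,T]$. Hence
\begin{equation}\label{eq:widths}
\tau_k>4\alpha\ \text{ for every bin},\qquad
\tau_k\leq6\alpha\ \text{ for every central bin}.
\end{equation}
The signal norm need only match the quantizer within a factor of two. Our
signal class is
\[
\cl X=\{\bs x\in\Rbb^N:\ 1/2\leq\|\bs x\|\leq2,\ \ e_0(K)\leq1\}.
\]

\subsection{Consistency Constraints}

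The consistent decoder is the linear program
\begin{equation}\label{eq:LP}
\bs x^*\in\Argmin_{\bs u\in\Rbb^N}\|\bs u\|_1\quad\text{s.t.}\quad
\row{\bs u}\in\cl R(\row{\bs x}),\quad 1\leq i\leq M.
\end{equation}
For $2\leq p<\infty$, the $p$-optimal levels are
$\omega_{k,p}=\argmin_{\omega\in\cl R_k}\int_{\cl R_k}|t-\omega|^p\gamma(t)\,dt$,
and $\cl Q_p$ maps $\cl R_k$ to $\omega_{k,p}$. Set
$w_i=\cl G'(\cl Q_p[y_i])^{(p-2)/p}$ and
$\|\bs z\|_{p,\bs w}^p=\sum_i|w_iz_i|^p$. The GBPDN decoder of \cite{JHF} is
\begin{equation}\label{eq:GBPDN}
\bs x^*\in\Argmin_{\bs u\in\Rbb^N}\|\bs u\|_1\quad\text{s.t.}\quad
\|\bs\Phi\bs u-\cl Q_p[\bs y]\|_{p,\bs w}\leq\epsilon,
\end{equation}
and the nominal radius $\epsilon_p$ proposed there is given by
\begin{equation}\label{eq:radius}
\epsilon_p^p=2\pi\,3^{3/2}\,\frac{M}{p+1}\Big(\frac\alpha2\Big)^p
\ \leq\ 33\,\frac Mp\Big(\frac\alpha2\Big)^p.
\end{equation}
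At high resolution, the constraint of \eqref{eq:LP} is the limit $p\to\infty$
of that of \eqref{eq:GBPDN} \cite[Lemma~4]{JHF}. We need a non-asymptotic link
between the two, which is proved in Appendix~\ref{app:bin}.

\begin{lemma}[\bf Cost of Leaving a Bin]\label{lem:bin}
Let $\cl R_k$ be central, $2\leq p<\infty$, and
$\dist(z,\cl R_k)\geq\Delta>0$. Then
\[
\cl G'(\omega_{k,p})^{p-2}\,|z-\omega_{k,p}|^p\ \geq\
\frac14\Big(\frac\alpha2\Big)^p\Big(1+\frac{\Delta}{3\alpha}\Big)^p.
\]
\end{lemma}

\section{Critical Measurements and a General Inconsistency Estimate}
\label{sec:general}

We use only one property of $\ell_1$-minimization. If
$\|\bs u\|_1\leq\|\bs x\|_1$, splitting $\bs u-\bs x$ along the support of
$\bs x_K$ gives the classical inequality
$\|\bs u-\bs x\|_1\leq2\sqrt K\,(\|\bs u-\bs x\|+e_0(K))$. Therefore, for
$\bs u\neq\bs x$,
\begin{equation}\label{eq:cone}
\|\bs u\|_1\leq\|\bs x\|_1\ \text{ and }\ \|\bs u-\bs x\|\geq e_0(K)
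\quad\Longrightarrow\quad \frac{\bs u-\bs x}{\|\bs u-\bs x\|}\in V.
\end{equation}
Let us say that the index $i$ \emph{rejects} $\bs u$ at $\bs x$ if
\[
\dist\big(\row{\bs u},\,\cl R(\row{\bs x})\big)\ \geq\ \|\bs u-\bs x\|/32
\]
and if, in the case $B\geq3$, the bin of $\row{\bs x}$ is central.

About $M\lambda/\alpha$ measurements of a given point fall within a distance of
order $\lambda$ from a threshold. We call them critical. They are selected by
one coordinate of each row, so the other coordinates are still Gaussian. As
soon as there are $Cs$ of them, they detect a displacement of order $\lambda$
in every direction of $V$. The next lemma, proved in
Appendix~\ref{app:critical}, makes this precise.

\begin{lemma}[\bf Critical Measurements]\label{lem:critical}
Fix $B\geq1$, a point $\bs x_0$ with $1/4\leq\|\bs x_0\|\leq2$, and
$0<\lambda\leq\alpha/200$ with $M\lambda/\alpha\geq Cs$. With probability at
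least $1-e^{-cM\lambda/\alpha}$, the following holds for all
$\bs x\in\bs x_0+\frac\lambda9V$, all unit vectors $\bs v\in V$ and all
$D\geq200\lambda$, provided that $|\scp{\bs v}{\bs x}|\leq\|\bs x\|/3$ when
$B=1$: at least $cM\lambda/\alpha$ indices reject $\bs x+D\bs v$ at $\bs x$.
\end{lemma}

The conclusion holds on a whole translate of $\frac\lambda9V$, which absorbs
the tail of a compressible signal. A union bound over \emph{sparse} points
$\bs x_0$ is then enough, and we never have to cover an $\ell_1$-ball at a fine
scale. This gives the following result (see Appendix~\ref{app:incons}).

\begin{proposition}[\bf Inconsistency of Distant Competitors]\label{prop:incons}
Let $B\geq1$ and $M\geq C_0s$. With probability at least
$1-e^{-cM}-e^{-M\eta}$, the following holds for all $\bs x\in\cl X$ and
$\bs u\in\Rbb^N$. Suppose that
\[
\|\bs u\|_1\leq\|\bs x\|_1\qquad\text{and}\qquad
D:=\|\bs u-\bs x\|\geq C_1\big(e_0(K)+\alpha\eta\big).
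\]
If $B=1$, suppose also that $D\leq100$ and
$|\scp{\bs u-\bs x}{\bs x}|\leq D\|\bs x\|/3$. Then at least
$c_1M\min(1,D/\alpha)$ indices reject $\bs u$ at $\bs x$. For one signal
$\bs x\in\cl X$ fixed in advance, the statement holds with $s/M$ in place of
$\eta$ everywhere.
\end{proposition}

\section{Dequantizing at the Optimal Rate}
\label{sec:dequant}

\subsection{The Consistent Decoder}

\begin{theorem}[\bf Consistent Reconstruction Error]\label{thm:main}
Let $B\geq2$ and $M\geq C_0s$. With probability at least
$1-e^{-cM}-e^{-M\eta}$, for every $\bs x\in\cl X$, every solution of
\eqref{eq:LP} obeys
\[
\|\bs x^*-\bs x\|\ \leq\ C_1\,e_0(K)\ +\
C_1\,2^{-B}\min\Big\{1,\ \frac KM\log\frac{e\,2^BNM}{K^2}\Big\}.
\]
For a fixed $\bs x\in\cl X$, with probability at least $1-e^{-cM}-e^{-s}$,
every solution obeys
\[
\|\bs x^*-\bs x\|\ \leq\ C_1\,e_0(K)\ +\ C_1\,2^{-B}\,\frac KM\log\frac{eN}K.
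\]
\end{theorem}
\begin{proof}
The signal is feasible, so $\|\bs x^*\|_1\leq\|\bs x\|_1$. If the bound failed,
Proposition~\ref{prop:incons} would give an index rejecting $\bs x^*$ at
$\bs x$. This contradicts the feasibility of $\bs x^*$.
\end{proof}

\begin{remark}
The restriction $e_0(K)\leq1$ disappears if $\bs x^*$ is projected onto the
$\ell_2$-ball of radius $2$. The projection does not increase the error, and
the error after projection is at most $4$.
\end{remark}

\subsection{GBPDN at Finite $p$}

\begin{theorem}[\bf GBPDN Reconstruction Error]\label{thm:p}
Let $B\geq3$ and $M\geq C_0s$. With probability at least
$1-e^{-cM}-e^{-M\eta}$, the following holds for all $\bs x\in\cl X$,
$2\leq p<\infty$ and $\kappa\geq0$. If
$\|\bs\Phi\bs x-\cl Q_p[\bs y]\|_{p,\bs w}\leq\epsilon\leq(1+\kappa)\epsilon_p$,
then every solution of \eqref{eq:GBPDN} obeys
\[
\|\bs x^*-\bs x\|\ \leq\ C\,e_0(K)+C\,2^{-B}\Big(\frac1p+\kappa+\eta\Big).
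\]
For a fixed $\bs x$, this holds with $s/M$ in place of $\eta$ everywhere.
\end{theorem}
\begin{proof}
Again $\|\bs x^*\|_1\leq\|\bs x\|_1$. Let $D=\|\bs x^*-\bs x\|$. We may assume
that $D\geq C_1(e_0(K)+\alpha\eta)$ and $D\geq\alpha/p$. By
Proposition~\ref{prop:incons}, at least $c_1M/p$ indices reject $\bs x^*$.
Summing Lemma~\ref{lem:bin} over them and using \eqref{eq:radius},
\[
\frac{c_1M}{4p}\Big(\frac\alpha2\Big)^p\Big(1+\frac D{96\alpha}\Big)^p
\ \leq\ \epsilon^p\ \leq\ (1+\kappa)^p\,\frac{33M}p\Big(\frac\alpha2\Big)^p.
\]
With $A=132/c_1$, this gives
$1+D/(96\alpha)\leq(1+\kappa)A^{1/p}\leq(1+\kappa)(1+A/p)$. Hence
$D\leq C\alpha(1/p+\kappa)$.
\end{proof}

The bound \eqref{eq:old} concerns a fixed signal that is feasible at the
nominal radius, which is the case $\kappa=0$. Theorem~\ref{thm:p} then gives a
quantization error $O(2^{-B}/p)$ from $M=\Omega(ps)$ measurements, instead of
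$O(2^{-B}/\sqrt p)$ from $\Omega(s^{p/2})$.

Feasibility can be secured without changing this rate. For a fixed unit signal
and a fixed $p$, the ratio
$\E\|\bs\Phi\bs x-\cl Q_p[\bs y]\|_{p,\bs w}^p/\epsilon_p^p$ does not depend on
$M$ and tends to $1$ as $B\to\infty$ \cite[Lemma~3 and its proof]{JHF}. Once
it is at most $2$, Markov's inequality shows that $\bs x$ is feasible with
probability at least $0.99$ for $\epsilon=200^{1/p}\epsilon_p$, and then
$\kappa\leq200/p$.

\subsection{One-Bit Measurements}

For $B=1$ the only finite threshold is $0$, and the norm of $\bs x$ is lost.
Let $y_i\in\{\pm1\}$ be the sign of $\row{\bs x}$. Plan and Vershynin
\cite{PVlp} proposed the linear program
\begin{equation}\label{eq:PV}
\bs x^*\in\Argmin_{\bs u\in\Rbb^N}\|\bs u\|_1\quad\text{s.t.}\quad
y_i\row{\bs u}\geq0\ \text{ for all } i,\qquad \scp{\bs y}{\bs\Phi\bs u}=M.
\end{equation}

\begin{theorem}[\bf One-Bit Reconstruction Error]\label{thm:onebit}
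Let $B=1$ and $M\geq Cs$. With probability at least $1-e^{-cM}-e^{-M\eta}$, for
every unit vector $\bs x$, every solution of \eqref{eq:PV} obeys
\[
\Big\|\frac{\bs x^*}{\|\bs x^*\|}-\bs x\Big\|\ \leq\ C\,\big(e_0(K)+\eta\big).
\]
For a fixed $\bs x$, this holds with $s/M$ in place of $\eta$ everywhere.
\end{theorem}
\begin{proof}
Let $F(\bs v)=\sqrt{\pi/2}\,\|\bs\Phi\bs v\|_1/M$. By
\cite[Lemma~2.1]{PVtess},
\[
\sup_{\bs v\in V}\big|F(\bs v)-\|\bs v\|\big|
\ \leq\ \sqrt{\pi/2}\,\big(4\gw(V)/\sqrt M+t\big)
\]
with probability at least $1-2e^{-Mt^2/2}$. We may thus work on the event of
Proposition~\ref{prop:incons} and assume that this supremum is at most $0.01$.
The claim is trivial if $e_0(K)>1$, so let $e_0(K)\leq1$. Then
$\|\bs x\|_1\leq2\sqrt K$, $\bs x\in V$ and $F(\bs x)\in[0.99,1.01]$.

The vector $M\bs x/\|\bs\Phi\bs x\|_1$ is feasible. Hence
$\bs u=\|\bs\Phi\bs x\|_1\,\bs x^*/M$ satisfies $\|\bs u\|_1\leq\|\bs x\|_1$ and
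\[
\|\bs\Phi\bs u\|_1=\scp{\bs y}{\bs\Phi\bs u}
=\scp{\bs y}{\bs\Phi\bs x}=\|\bs\Phi\bs x\|_1.
\]
If $\|\bs u\|\geq1$, then $\bs u/\|\bs u\|\in V$ and
$0.99\|\bs u\|\leq F(\bs u)\leq1.01$. In all cases $D=\|\bs u-\bs x\|\leq3$.

Suppose that $D\geq C_1(e_0(K)+\alpha\eta)$. By \eqref{eq:cone},
$\bs v=(\bs u-\bs x)/D\in V$. Put $\rho=\scp{\bs x}{\bs v}$. Since
$\scp{\bs y}{\bs\Phi\bs v}=0$,
\[
\|\bs\Phi(\bs x-\rho\bs v)\|_1\ \geq\ \scp{\bs y}{\bs\Phi(\bs x-\rho\bs v)}
\ =\ \|\bs\Phi\bs x\|_1.
\]
As $\bs x-\rho\bs v\in2V$, we get $\sqrt{1-\rho^2}+0.02\geq0.99$, and so
$|\rho|\leq1/3$. Proposition~\ref{prop:incons} now gives an index rejecting
$\bs u$, which contradicts $y_i\row{\bs u}\geq0$. Therefore
$D<C_1(e_0(K)+\alpha\eta)$, and we conclude with
$\big\|\bs u/\|\bs u\|-\bs x\big\|\leq2D$.
\end{proof}

\begin{remark}
Program \eqref{eq:PV} does not involve $K$, which can be chosen freely in the
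bound. If $\|\bs x\|_q\leq k^{1/q-1/2}$ with $0<q\leq1$, then
$e_0(K)\leq(k/K)^{1/q-1/2}$. Balancing the two terms gives the rate
$(k/M)^{(2-q)/(2+q)}$ up to logarithms. By \cite{CMY}, this is the optimal rate
on these classes, so one linear program adapts to all of them.
\end{remark}

\section{Matching Lower Bounds}
\label{sec:lower}

If two signals have the same quantized measurements, any decoder errs on one of
them by at least half their distance. The following theorem is proved in
Appendix~\ref{app:lower}.

\begin{theorem}[\bf Sharpness of the Rates]\label{thm:lower}
Let $B\geq1$, $4\leq K\leq N$ and $M\geq s$.
\begin{enumerate}
\item[(i)] With probability at least $0.9$, there are $K$-sparse
$\bs x,\bs x'\in\cl X$ with $\cl Q[\bs\Phi\bs x]=\cl Q[\bs\Phi\bs x']$ and
$\|\bs x-\bs x'\|\geq c\,2^{-B}\eta$.
\item[(ii)] With probability at least $0.9$, there are $K$-sparse unit vectors
$\bs x,\bs x'$ with $\cl Q[\bs\Phi\bs x]=\cl Q[\bs\Phi\bs x']$ and
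$\|\bs x-\bs x'\|\geq c\,2^{-B}\eta'$, where
$\eta'=\min\{\eta,(\log\frac{eM}s)^{-1/2}\}$.
\item[(iii)] For every decoder $\hat{\bs x}(\bs\Phi,\bs y)$, there is a
$K$-sparse unit vector $\bs x$ such that
$\|\hat{\bs x}-\bs x\|\geq c\,2^{-B}s/M$ with probability at least $1/2$.
\end{enumerate}
\end{theorem}

Parts (i) and (iii) match the two bounds of Theorem~\ref{thm:main} for all
$B\geq2$ and $M\geq C_0s$. Part (ii) covers signals of known norm. If
$B\leq\sqrt{M/K}$, then
\[
\eta\ \leq\ \frac sM+\frac KM\log\frac MK+\frac{KB}M\ \leq\ 3\sqrt{\frac sM}
\ \leq\ 3\Big(\log\frac{eM}s\Big)^{-1/2},
\]
so that $\eta'\geq\eta/3$. This includes $B=1$, and both rates of
Theorem~\ref{thm:onebit} are therefore sharp as well.

\section{Conclusion}

For Gaussian measurements and a companded quantizer, consistent
$\ell_1$-minimization recovers sparse signals as accurately as any decoder, up
to an absolute constant, and it is instance optimal. The weighted $\ell_p$
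decoders approach this accuracy at the rate $1/p$. The gain over
\eqref{eq:old} comes from the measurements close to a threshold, whose
information is lost when quantization is treated as an arbitrary bounded noise.

Our constants are large and have not been optimized. The proofs rely on the
rotation invariance of $\bs\Phi$ and, like the QCS model of \cite{JHF}, assume
no noise before quantization. Structured matrices and noisy measurements are
left open.

\appendices

\section{Preparatory Lemmata}

The first lemma is a form of the small-ball method \cite{Men}. It serves for
the upper bounds.

\begin{lemma}[\bf Uniform Gaussian Counts]\label{lem:count}
Let $U$ be a compact subset of the unit ball of $\Rbb^N$, and let
$\bs\xi_1,\dots,\bs\xi_m$ be independent standard Gaussian vectors with
$m\geq C(1+\gw(U)^2)$. With probability at least $1-e^{-cm}$, every
$\bs v\in U$ satisfies:
\begin{enumerate}
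\item[(a)] $\scp{\bs\xi_i}{\bs v}\geq\|\bs v\|/8-0.01$ for at least $0.44m$ indices;
\item[(b)] $|\scp{\bs\xi_i}{\bs v}|\leq3$ for at least $0.94m$ indices;
\item[(c)] $|\scp{\bs\xi_i}{\bs v}|\leq0.51$ for at least $0.37m$ indices;
\item[(d)] if $\|\bs v\|=1$, $|\scp{\bs\xi_i}{\bs v}|\geq0.1$ for at least $0.9m$ indices.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a closed set $I\subset\Rbb$ and $b\in\{0,1/8\}$. Let
$\psi(z)=\max(0,1-100\dist(z,I))$ and
$X_i(\bs v)=\scp{\bs\xi_i}{\bs v}-b\|\bs v\|$, and define
\[
Z=\sup_{\bs v\in U}\frac1m\sum_i\big(\E\psi(X_i(\bs v))-\psi(X_i(\bs v))\big).
\]
With independent random signs $\sigma_i$, symmetrization and the contraction
principle \cite[Chapter~11]{BLM} give
\[
\E Z\ \leq\ \frac{200}m\,\E\sup_{\bs v\in U}\sum_i\sigma_iX_i(\bs v)
\ \leq\ \frac{200(\gw(U)+1)}{\sqrt m}\ \leq\ 0.005.
\]
Changing one $\bs\xi_i$ changes $Z$ by at most $1/m$. By the bounded
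differences inequality, $Z\leq0.01$ with probability at least $1-e^{-cm}$. On
this event, for every $\bs v\in U$, the proportion of indices with
$\dist(X_i(\bs v),I)\leq0.01$ is at least $\Pbb(X_1(\bs v)\in I)-0.01$.

For (a), take $b=1/8$ and $I=[0,\infty)$. For (b), (c) and (d), take $b=0$ and
$I=[-2,2]$, $[-1/2,1/2]$ and $\{|z|\geq0.11\}$. The four probabilities are at
least $0.45$, $0.95$, $0.38$ and $0.91$. A union bound ends the proof.
\end{proof}

The other three lemmata serve for the lower bounds. Let $d\geq2$ and $n\geq1$
be integers, and let $\ell=\log(en)$. We define two laws on the $d$-sparse unit
vectors of $\Rbb^{dn}$. For $\mu_1$, split the coordinates into $d$ blocks of
size $n$, and put $\pm d^{-1/2}$ at one position in each block, with uniform
and independent signs and positions. The law $\mu_2$ is uniform on the unit
sphere of the first $d$ coordinates. We write $\E_j$ for the expectation over
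$\rho=\scp{\bs u}{\bs u'}$, where $\bs u,\bs u'$ are independent with law
$\mu_j$.

\begin{lemma}[\bf Overlap Moments]\label{lem:overlap}
We have $\E_1e^{d\ell\rho^2/16}\leq\sqrt2$ and $\E_2(1-\rho^2)^{-d/8}\leq C$.
\end{lemma}
\begin{proof}
Under $\mu_1$, $d\rho$ is a sum of $d$ independent copies of a symmetric
variable $\zeta\in\{0,\pm1\}$ with $\Pbb(\zeta\neq0)=1/n$. If $|t|\geq\ell/2$,
then $\E e^{t\zeta}\leq e^{|t|}\leq e^{2t^2/\ell}$. If $|t|\leq\ell/2$, then
\[
\E e^{t\zeta}=1+\frac{\cosh t-1}n\ \leq\ 1+\frac{t^2}2e^{1-\ell/2}
\ \leq\ 1+\frac{t^2}\ell.
\]
Thus $\E_1e^{t\rho}\leq e^{2t^2/(d\ell)}$ for all $t$. With an independent $g$,
\[
\E_1e^{d\ell\rho^2/16}=\E\,\E_1e^{g\rho\sqrt{d\ell/8}}\leq\E e^{g^2/4}=\sqrt2.
\]
Under $\mu_2$, the density of $\rho$ is proportional to $(1-\rho^2)^{(d-3)/2}$.
The second expectation is then the ratio of Beta functions
$\mathrm B(\frac{3d}8-\frac12,\frac12)/\mathrm B(\frac d2-\frac12,\frac12)$. It
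is finite for $d\geq2$ and tends to $\sqrt{4/3}$.
\end{proof}

In the next two lemmata, the rows $\bs\varphi_i$ are restricted to $dn$
coordinates, and $(g,g_\rho)$ is a standard Gaussian pair with correlation
$\rho$.

\begin{lemma}[\bf Weighted Second Moment]\label{lem:second}
Let $f_1,\dots,f_M:\Rbb\to[0,2]$ be even and measurable, with
$\E f_i(g)\geq1/2$. Let $\Gamma(\rho)=\sum_i\Cov(f_i(g),f_i(g_\rho))$. Then
$\Gamma(\rho)/\rho^2$ is a nondecreasing function of $|\rho|$, and for $j=1,2$,
\[
\Pbb\big(\exists\,\bs u\in\mathrm{supp}\,\mu_j:\ f_i(\row{\bs u})>0
\text{ for all }i\big)\ \geq\ 1/\E_je^{4\Gamma(\rho)}.
\]
\end{lemma}
\begin{proof}
Let $a_{i,k}$ be the coefficients of $f_i$ in the orthonormal Hermite basis.
Since $f_i$ is even, its covariance equals
$\sum_{k\geq1}a_{i,2k}^2\rho^{2k}\geq0$. This proves the first claim. Let
$Y=\int\prod_if_i(\row{\bs u})\,d\mu_j(\bs u)$. The rows are independent, so
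\[
\frac{\E Y^2}{(\E Y)^2}
=\E_j\prod_i\Big(1+\frac{\Cov(f_i(g),f_i(g_\rho))}{(\E f_i(g))^2}\Big)
\ \leq\ \E_je^{4\Gamma(\rho)}.
\]
Finally, $\Pbb(Y>0)\geq(\E Y)^2/\E Y^2$ by the Cauchy--Schwarz inequality.
\end{proof}

The \emph{double} of an interval is the concentric interval of twice its
length.

\begin{lemma}[\bf Avoiding Narrow Windows]\label{lem:window}
For $1\leq i\leq M$, let $W_i=-W_i$ be a finite union of closed intervals of
half-length at most $r_i$. Assume that their doubles are disjoint and have
total standard Gaussian measure at most $q_i\leq1/2$. Suppose that, for some
$\Lambda>0$ and $r\in(0,1]$,
\[
\sum_iq_i\leq\Lambda,\qquad\sum_iq_ir_i\leq\Lambda r,\qquad
\Lambda\leq c_2\,d\log(en/r).
\]
Then, with probability at least $0.99$, some $d$-sparse unit vector
$\bs u\in\Rbb^{dn}$ satisfies $\row{\bs u}\notin W_i$ for all $i$.
\end{lemma}
\begin{proof}
Let $\chi_i$ equal $1$ on $W_i$, $-1$ on the rest of the doubles, and $0$
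elsewhere. We apply Lemma~\ref{lem:second} to $f_i=1-\chi_i$, which vanishes on
$W_i$ and has mean at least $1-q_i$.

The integral of $\chi_i$ over each double is zero, so $\chi_i$ has a primitive
bounded by $r_i$. Integration by parts gives
$|\E\chi_i(z+\theta g)|\leq r_i/\theta$ for all $z\in\Rbb$ and $\theta>0$. Take
$\theta=\sqrt{1-\rho^2}$ and condition on $g$ to get
\[
\Cov(f_i(g),f_i(g_\rho))\ \leq\ \E\,\chi_i(g)\chi_i(g_\rho)
\ \leq\ q_i\min(1,r_i/\theta).
\]
Hence $\Gamma(\rho)\leq\Lambda\min(1,r/\theta)$.

If $n\geq1/r$, then $\Lambda\leq2c_2d\ell$ and
$\Gamma(\rho)\leq\rho^2\Gamma(1)\leq2c_2d\ell\rho^2$. For small $c_2$,
Lemma~\ref{lem:overlap} and Jensen's inequality give
$\E_1e^{4\Gamma}\leq2^{64c_2}$.

If $n<1/r$, then $\Lambda\leq2c_2d\log(e/r)$. The function $t\log(e/t)$
increases on $(0,1]$, so $\min(1,r/\theta)\log(e/r)\leq\log(e/\theta)$ and
$\Gamma(\rho)\leq2c_2d\log(e/\theta)$. For $\rho^2\geq1/2$, we have
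$\log(e/\theta)\leq2\log\theta^{-2}$. For $\rho^2\leq1/2$, we have
$\Gamma(\rho)\leq2\rho^2\Gamma(2^{-1/2})\leq6c_2d\rho^2$ and
$\rho^2\leq\log\theta^{-2}$. In both ranges
$\Gamma(\rho)\leq6c_2d\log\theta^{-2}$. Lemma~\ref{lem:overlap} and Jensen's
inequality now give $\E_2e^{4\Gamma}\leq C^{192c_2}$.

In either case the bound is at most $1/0.99$ when $c_2$ is small enough.
\end{proof}

\section{Proof of Lemma~\ref{lem:bin}: ``Cost of Leaving a Bin''}
\label{app:bin}

Write $\omega=\omega_{k,p}$. As in \cite[Appendix~A]{JHF}, its optimality
condition is
\[
\int_{t_k}^\omega(\omega-t)^{p-1}\gamma(t)\,dt
=\int_\omega^{t_{k+1}}(t-\omega)^{p-1}\gamma(t)\,dt.
\]
On $[-T,T]$, the density $\gamma$ varies by a factor $e^{T^2/2}<2$. Hence
$(\omega-t_k)^p/(t_{k+1}-\omega)^p\in[1/2,2]$. The distance from $\omega$ to
the nearer endpoint is thus $b\,\tau_k/2$ with $2^{-1/p}\leq b\leq1$.

By concavity, the value of $\cl G'$ at the midpoint of $\cl R_k$ is at least
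its mean $\alpha/\tau_k$ over the bin. The point $\omega$ is a convex
combination of the midpoint, with weight $b$, and of an endpoint. So
$\cl G'(\omega)\geq b\,\alpha/\tau_k$. Since $\cl G'\leq1$,
\[
\cl G'(\omega)^{(p-2)/p}\,|z-\omega|\ \geq\
\frac{b\,\alpha}{\tau_k}\Big(\frac{b\,\tau_k}2+\Delta\Big)\ \geq\
4^{-1/p}\,\frac\alpha2\Big(1+\frac{2\Delta}{\tau_k}\Big).
\]
It remains to use $\tau_k\leq6\alpha$ and to take the $p$-th power. \qed

\section{Proof of Lemma~\ref{lem:critical}: ``Critical Measurements''}
\label{app:critical}

\emph{Selecting the rows.} Define a set $\cl S$ of thresholds as follows:
$\cl S=\{0\}$ if $B=1$, $\cl S=\{T\}$ if $B=2$, and
$\cl S=\{t_k:5/8\leq\cl G(t_k)<3/4\}$ if $B\geq3$. In all cases
$\#\cl S\geq1/(8\alpha)$. For $B\geq2$ we have $\cl S\subset[1/2,T]$. For
$B\geq3$, every bin with an endpoint in $\cl S$ is central. For $\sigma=\pm1$,
let
\[
J_\sigma=\{i:\ 2\lambda\leq\sigma\,(t-\row{\bs x_0})\leq3\lambda
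\ \text{ for some }t\in\cl S\}.
\]
The condition places $\row{\bs x_0}$ in one of $\#\cl S$ intervals of length
$\lambda$. They are disjoint by \eqref{eq:widths}, and they lie in
$[-3/2,3/2]$, where the density of $\cl N(0,\|\bs x_0\|^2)$ is at least an
absolute constant. So $\Pbb(i\in J_\sigma)\geq c\lambda/\alpha$. By Chernoff's
bound, both $J_1$ and $J_{-1}$ have at least $cM\lambda/\alpha$ elements,
except with probability $2e^{-cM\lambda/\alpha}$.

Let $\bar{\bs x}=\bs x_0/\|\bs x_0\|$, let $\bs P$ be the orthogonal projector
onto $\bar{\bs x}^\perp$, and let $g_i=\row{\bar{\bs x}}$. For $i\in J_\sigma$,
the bounds $1/4\leq\|\bs x_0\|\leq2$ and $\lambda\leq1/400$ give
\begin{equation}\label{eq:gi}
1/8\leq g_i\leq6\quad\text{if }B\geq2,\qquad\qquad
|g_i|\leq12\lambda\leq0.03\quad\text{if }B=1.
\end{equation}

\emph{Conditioning.} We may write $\bs\varphi_i=g_i\bar{\bs x}+\bs P\bs\xi_i$,
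where the $\bs\xi_i$ are independent standard Gaussian vectors, independent of
$(g_i)$. Then
\begin{equation}\label{eq:split}
\row{\bs v}=g_i\scp{\bar{\bs x}}{\bs v}+\scp{\bs\xi_i}{\bs P\bs v}.
\end{equation}
The sets $J_\sigma$ depend only on $(g_i)$. Condition on these variables, and
apply Lemma~\ref{lem:count} to $(\sigma\bs\xi_i)_{i\in J_\sigma}$ and
$U=\bs PV$, for each $\sigma$. This is allowed because
$\gw(\bs PV)\leq\gw(V)\leq C\sqrt s$, by Jensen's inequality, and
$M\lambda/\alpha\geq Cs$. Combining (a) and (b), we obtain the following with
total probability at least $1-e^{-cM\lambda/\alpha}$. For both signs $\sigma$
and all $\bs v,\bs v'\in V$, at least $0.38\,\#J_\sigma\geq cM\lambda/\alpha$
indices $i\in J_\sigma$ satisfy
\begin{equation}\label{eq:good}
\sigma\scp{\bs\xi_i}{\bs P\bs v}\geq\|\bs P\bs v\|/8-0.01
\qquad\text{and}\qquad|\scp{\bs\xi_i}{\bs P\bs v'}|\leq3.
\end{equation}

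\emph{Rejection.} Let $\bs x=\bs x_0+\frac\lambda9\bs v'$, $\bs v$ and $D$ be
as in the statement. Choose $\sigma$ so that
$\sigma\scp{\bar{\bs x}}{\bs v}\geq0$. Take $i\in J_\sigma$ satisfying
\eqref{eq:good}, and let $t\in\cl S$ be its threshold. By
\eqref{eq:gi}--\eqref{eq:good}, $|\row{\bs v'}|\leq9$, so that
\[
\lambda\ \leq\ \sigma\,(t-\row{\bs x})\ \leq\ 4\lambda.
\]
By \eqref{eq:widths}, $t$ is an endpoint of $\cl R(\row{\bs x})$, and this
interval lies in $\{z:\sigma(z-t)\leq0\}$. In particular, the bin is central if
$B\geq3$.

We claim that $\sigma\row{\bs v}\geq1/16$. If $B\geq2$,
\[
\sigma\row{\bs v}\ \geq\
\tfrac18\big(|\scp{\bar{\bs x}}{\bs v}|+\|\bs P\bs v\|\big)-0.01
\ \geq\ \tfrac18-0.01.
\]
If $B=1$, the bounds $|\scp{\bs v}{\bs x}|\leq\|\bs x\|/3$ and
$\|\bs x-\bs x_0\|\leq\lambda/9$ give $|\scp{\bar{\bs x}}{\bs v}|\leq0.34$.
Then $\|\bs P\bs v\|\geq0.9$ and $\sigma\row{\bs v}\geq0.9/8-0.01-0.03>1/16$.
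This proves the claim. Consequently,
\[
\sigma\,\big(\row{\bs x+D\bs v}-t\big)\ \geq\ D/16-4\lambda\ \geq\ D/32,
\]
and $i$ rejects $\bs x+D\bs v$ at $\bs x$. \qed

\section{Proof of Proposition~\ref{prop:incons}: ``Inconsistency of Distant Competitors''}
\label{app:incons}

\emph{The event.} We first require the conclusion of Lemma~\ref{lem:count} for
the rows of $\bs\Phi$ and $U=V$. It fails with probability at most $e^{-cM}$.

Next, call $\lambda$ \emph{admissible} if $\lambda=2^{-j}\alpha/200$ for an
integer $j\geq0$ and $\lambda\geq C_2\alpha\eta$, where $C_2\geq18$ is a large
constant. If such a $\lambda$ exists, then $\eta<1$ and
$M\eta=s+K\log\frac M{\alpha K}$. For each admissible $\lambda$ and each
coordinate subspace of dimension $\min(2K,N)$, choose a $\lambda/18$-net of the
shell $\{1/4\leq\|\bs x_0\|\leq2\}$ of that subspace, contained in the shell
and with at most $(73/\lambda)^{2K}$ points. There are at most $e^{2s}$
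subspaces, and $\lambda\geq\alpha K/M$. So the union $\cl N_\lambda$ of these
nets satisfies
\[
\log\#\cl N_\lambda\ \leq\ 2s+2K\log\frac{73M}{\alpha K}\ \leq\ 11M\eta.
\]
We require the conclusion of Lemma~\ref{lem:critical} for all admissible
$\lambda$ and all $\bs x_0\in\cl N_\lambda$. That lemma applies since
$M\lambda/\alpha\geq C_2s$. For $C_2$ large, and because $M\eta\geq1$, the
failure probability is at most
\[
\sum_{j\geq0}\exp\big(11M\eta-c\,2^jC_2M\eta\big)\ \leq\ e^{-M\eta}.
\]

Set $C_1=80000\,C_2$, and let $\bs x,\bs u$ be as in the statement. By
\eqref{eq:cone}, $\bs v=(\bs u-\bs x)/D\in V$.

\emph{Case $D>200\alpha$.} Here $B\geq2$. As $\|\bs x\|_1\leq3\sqrt K$, we have
$\bs x/2\in V$. By Lemma~\ref{lem:count}(c) and (d), at least $0.27M$ indices
satisfy both $|\row{\bs x}|\leq1.02<T$ and $|\row{\bs v}|\geq0.1$. For these
indices the bin of $\row{\bs x}$ is central, and its distance to $\row{\bs u}$
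is at least $0.1D-6\alpha\geq D/32$. They all reject $\bs u$.

\emph{Case $D\leq200\alpha$.} Let $\lambda$ be the largest number of the form
$2^{-j}\alpha/200$, $j\geq0$, that is at most $D/200$. Then
\[
\lambda\ \geq\ \frac{\min(D,\alpha)}{400}\ \geq\ \frac D{80000}
\ \geq\ C_2\big(e_0(K)+\alpha\eta\big).
\]
Thus $\lambda$ is admissible and $e_0(K)\leq\lambda/18$. Put $\bs x_{2K}=\bs x$
if $2K>N$. The vector $\bs x-\bs x_{2K}$ has $\ell_1$-norm at most
$\sqrt K\,e_0(K)$, and its entries are at most $e_0(K)/\sqrt K$ in modulus. Its
$\ell_2$-norm is then at most $e_0(K)$, and it belongs to
$\frac\lambda{18}V$. In particular, $1/4\leq\|\bs x_{2K}\|\leq2$. Pick
$\bs x_0\in\cl N_\lambda$ in the same coordinate subspace as $\bs x_{2K}$ and
within $\lambda/18$ of it. Then $\bs x_{2K}-\bs x_0\in\frac\lambda{18}V$, and
$\bs x\in\bs x_0+\frac\lambda9V$ by convexity. By Lemma~\ref{lem:critical}, at
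least $cM\lambda/\alpha\geq c_1M\min(1,D/\alpha)$ indices reject $\bs u$.

For a fixed signal, repeat the proof with $s/M$ in place of $\eta$, with
$\cl N_\lambda=\{\bs x\}$ and with $\bs x_0=\bs x$. \qed

\section{Proof of Theorem~\ref{thm:lower}: ``Sharpness of the Rates''}
\label{app:lower}

Let $d=\lfloor K/2\rfloor\geq2$ and $n=\lfloor N/(2d)\rfloor\geq1$, and fix two
disjoint groups of $dn$ coordinates. We have $K\leq3d$ and
$eN/K\leq2en\leq(en)^2$, so $s\leq6d\ell$. The number $X=M\eta/K$ satisfies
$X\leq\log\frac{eN}{K\alpha\eta}+\log X$ by \eqref{eq:eta}, and
$\log X\leq X/2$. With $r=\sqrt{\alpha\eta}$, it follows that
\begin{equation}\label{eq:budget}
M\eta\ \leq\ 2K\log\frac{eN}{K\alpha\eta}\ \leq\ 12\,d\log(en/r).
\end{equation}
Below, $a\leq1/4$ is a small absolute constant, and $t$ ranges over the finite
thresholds.

\medskip
\emph{Part (i).} Let $\delta=a\alpha\eta$. For every $i$, let $W_i$ be the
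union of the intervals $[t-\delta|t|,\,t+\delta|t|]$ over $t\neq0$. We check
the assumptions of Lemma~\ref{lem:window}.

For consecutive finite thresholds $0<t_k<t_{k+1}$, we have
$\alpha\leq\tau_k\cl G'(t_k)\leq\tau_k/(4t_k)$. Hence
$2\delta(t_k+t_{k+1})\leq(\delta/\alpha+2\delta)\tau_k<\tau_k$. No double
contains $0$, so the doubles are disjoint. Each has Gaussian measure at most
$4\delta|t|\gamma(t/2)\leq2\delta$, and we may take $q_i=2a\eta$. Moreover,
$\alpha\leq1-\cl G(|t|)\leq e^{-t^2/6}$, so the half-lengths are at most
$\delta\sqrt{6\log(1/\alpha)}\leq r$. By \eqref{eq:budget}, the lemma applies
with $r_i=r$ and $\Lambda=2aM\eta$ when $a$ is small.

Let $\bs u$ be the vector it provides, and set $\bs x=\bs u$ and
$\bs x'=\bs u/(1+\delta)$. If $z$ and $z/(1+\delta)$ lie in different bins,
some nonzero threshold lies between them, and then $z\in W_i$. So $\bs x$ and
$\bs x'$ have the same quantized measurements, while
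$\|\bs x-\bs x'\|\geq\delta/2$.

\medskip
\emph{Part (ii).} We first find a direction with small measurements. Let
$L=A\sqrt{\log(eM/s)}$, with $A\geq2$ a large constant. Apply
Lemma~\ref{lem:second} on the second group of coordinates, with $f_i$ the
indicator of $[-L,L]$. Here
\[
\Gamma(\rho)\ \leq\ \rho^2\Gamma(1)\ \leq\ \rho^2Me^{-L^2/2}
\ \leq\ e^{-A^2/2}s\rho^2\ \leq\ 6e^{-A^2/2}d\ell\rho^2.
\]
By Lemma~\ref{lem:overlap} and Jensen's inequality, with probability at least
$0.99$ there is $\bs h\in\mathrm{supp}\,\mu_1$ with
$\|\bs\Phi\bs h\|_\infty\leq L$. Chevet's inequality \cite[Chapter~3]{LT} gives
$\E\sup_{\bs v\in V}\|\bs\Phi\bs v\|\leq\sqrt M+\gw(V)\leq C\sqrt M$. So, for
$A$ large, with probability at least $0.99$ every
$\bs h\in\mathrm{supp}\,\mu_1$ satisfies $\|\bs\Phi\bs h\|\leq A\sqrt M$. Both
events depend only on the second group of columns. We condition on these
columns, fix such an $\bs h$, and put $b_i=|\row{\bs h}|$.

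Let $a\leq1/(8A)$, $\delta=a\alpha\eta'$ and $\beta=\sqrt{1-\delta^2}\geq1/2$.
Let $W_i$ be the union of the intervals with centers $t/\beta$ and half-length
$r_i=2\delta b_i\leq\alpha/4$. By \eqref{eq:widths}, their doubles are
disjoint. Their total Gaussian measure is at most $q_i=2r_i/\alpha\leq1/2$.
With $\Lambda=4aAM\eta$, the bound $\sum_ib_i^2\leq A^2M$ gives
\[
\sum_iq_i\leq\Lambda,\qquad
\sum_iq_ir_i\leq\frac{8\delta^2A^2M}\alpha\leq2A\delta\Lambda\leq\Lambda r.
\]
By \eqref{eq:budget}, Lemma~\ref{lem:window} applies on the first group of
coordinates when $a$ is small. With conditional probability at least $0.99$, it
gives a $d$-sparse unit vector $\bs u$ with $|\beta\row{\bs u}-t|>\delta b_i$
for all $i$ and $t$. The two vectors $\beta\bs u\pm\delta\bs h$ are $K$-sparse,
have unit norm, lie at distance $2\delta$, and have the same quantized
measurements.

\medskip
\emph{Part (iii).} We use Fano's method. On the second group of coordinates,
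Lemma~\ref{lem:overlap} and symmetry give
$\mu_1\{\bs h':\scp{\bs h}{\bs h'}>1/2\}\leq\sqrt2\,e^{-d\ell/64}$ for each
$\bs h\in\mathrm{supp}\,\mu_1$. A maximal $1$-separated subset of
$\mathrm{supp}\,\mu_1$ therefore has at least $e^{d\ell/64}/\sqrt2$ points. If
it has fewer than $16$, replace it by a regular $16$-gon in a coordinate plane.
We obtain a $1/3$-separated set $\cl P$ of $d$-sparse unit vectors with
$\#\cl P\geq16$ and $\log\#\cl P\geq cs$.

Let $\delta=a\alpha s/M$ and $\beta=\sqrt{1-\delta^2}$. Let $\bs u$ be a basis
vector of the first group, and let $\bs x=\beta\bs u+\delta\bs h$, with $\bs h$
uniform on $\cl P$ and independent of $\bs\Phi$. Put $z_i=\beta\row{\bs u}$.
In terms of Shannon entropy and mutual information,
\[
I(\bs h;\bs\Phi,\bs y)=I(\bs h;\bs y\,|\,\bs\Phi)
\ \leq\ H(\bs y\,|\,\bs\Phi)\ \leq\ \sum_iH(y_i\,|\,z_i).
\]
Given $z_i=z$, the variable $y_i$ has the law of $\cl Q[z+\delta g]$. Let $p_k$
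be its probabilities. We use $-p_k\log p_k\leq1-p_k$ for the bin containing
$z$, and $-p_k\log p_k\leq\sqrt{p_k}$ for the other bins. For each of the
latter, $p_k\leq e^{-(t-z)^2/(2\delta^2)}$, where $t$ is its endpoint nearest
to $z$. These endpoints are distinct. So the entropy is at most
\[
2\sum_{k:\,z\notin\cl R_k}\sqrt{p_k}\ \leq\ 2\sum_te^{-(t-z)^2/(4\delta^2)}.
\]
The density of $z_i$ is at most $1/2$. Integrating gives
$H(y_i\,|\,z_i)\leq4\delta/\alpha$, and hence
$I(\bs h;\bs\Phi,\bs y)\leq4as\leq\frac14\log\#\cl P$ for small $a$. By Fano's
inequality, any estimator of $\bs h$ fails with probability at least
$1-\frac14-\frac{\log2}{\log16}=\frac12$. An estimate with
$\|\hat{\bs x}-\bs x\|<\delta/6$ identifies $\bs h$. Therefore, for some
$\bs h\in\cl P$, the error is at least $\delta/6$ with probability at least
$1/2$. \qed

\end{document}
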